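\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathfrak M}
\newcommand{\one}{\mathbf 1}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The variance of primes in arithmetic progressions]{The sharp lower bound for the variance of primes in arithmetic progressions to large moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the variance of $(\Lambda(n))_{n\le N}$ in arithmetic progressions mod $q$, summed over $q\le Q$. For $N^{11/20+\epsilon}\le Q\le N$ we prove that it is at least as large as the Montgomery--Hooley formula predicts, including the secondary term. This is best possible. For all $Q\ge \sqrt N(\log N)^C$ we obtain at least half of the predicted main term $QN\log Q$. Both results improve the lower bound $(1-\epsilon)QN\log(Q^2/N)$ of Harper and Soundararajan. The proofs use the recently established zero-free half-plane for Dirichlet $L$-functions, a density theorem of Heath-Brown, and a comparison of the primes with a divisor sum of length about $\sqrt{NQ}$.
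\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\psi(N;q,a)$ be the sum of $\Lambda(n)$ over $n\le N$ with $n\equiv a\pmod q$, and let $\psi_q(N)$ be the sum over $n\le N$ coprime to $q$. Put $\psi(N,\chi):=\sum_{n\le N}\Lambda(n)\chi(n)$. This paper concerns the variance
\begin{equation}\label{var}
V(N,Q):=\sum_{q\le Q}\sum_{\substack{a \bmod q\\ (a,q)=1}}\Big(\psi(N;q,a)-\frac{\psi_q(N)}{\phi(q)}\Big)^2
=\sum_{q\le Q}\frac1{\phi(q)}\sum_{\substack{\chi \bmod q\\ \chi\ne\chi_0}}|\psi(N,\chi)|^2,
\end{equation}
whose expected size is $QN\log Q$. Harper and Soundararajan \cite[Theorem 1]{HS} proved that
\begin{equation}\label{HSbound}
V(N,Q)\ge(1-\epsilon)QN\Big(\log\frac{Q^2}{N}-C\log\log N\Big)\qquad(\sqrt N\le Q\le N).
\end{equation}
When $Q=N^\theta$, the coefficient of $QN\log N$ here is $2\theta-1$. It is smaller than the expected coefficient $\theta$ for every $\theta<1$, and it vanishes at $\theta=\frac12$. We obtain the expected coefficient for all $\theta\ge\frac{11}{20}$, and at least half of it in the rest of the range.

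\begin{theorem}\label{sharp}
Let $\epsilon>0$, and put $c_0:=1+\gamma+\log2\pi+\sum_p\frac{\log p}{p(p-1)}$, where $\gamma$ is Euler's constant. For $N^{11/20+\epsilon}\le Q\le N$ we have
\begin{equation}\label{main}
V(N,Q)\ge QN\log Q-c_0QN+O_\epsilon\big(Q^{5/4}N^{3/4}+QN^{1-\epsilon/50}\big).
\end{equation}
More precisely, the right side is an asymptotic formula for $V^\sharp(N,Q)$, the contribution to \eqref{var} of the characters of conductor greater than $\sqrt N$. If $Q\ge N^{3/4+\epsilon}$, it is also an asymptotic formula for $V(N,Q)$.
\end{theorem}

The main terms in \eqref{main} are those of the formula of Montgomery \cite{Mont} and Hooley \cite{Hoo1}, which they proved for $Q\ge N(\log N)^{-A}$. Under GRH that formula holds for $Q\ge N^{1/2+\epsilon}$, by Hooley \cite{Hoo2}; see also Goldston and Vaughan \cite{GV}. So neither main term can be improved anywhere in our range unless GRH is false. Unconditional lower bounds for smaller $Q$ were developed by Liu, Perelli and Hooley, whose work is surveyed in \cite{HS} and led to \eqref{HSbound}.

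The main content of Theorem \ref{sharp} lies in the range $Q\le N^{3/4}$. There a matching upper bound would need more information on zeros than we use. Indeed, by Landau's oscillation theorem, a zero of real part $\sigma$ of one non-principal $L$-function makes $V(N,Q)\ge N^{2\sigma-\epsilon}$ for arbitrarily large $N$ (compare \cite[Section 2]{FM}). Theorem \ref{sharp} shows that such zeros cannot make the variance significantly smaller than predicted, at any $N$.

\begin{theorem}\label{half}
There is an absolute constant $C$ with the following property. Let $\epsilon>0$, let $N$ be large in terms of $\epsilon$, and suppose that $Q=N^\theta$ satisfies $\sqrt N(\log N)^C\le Q\le N$. Then
$$
V(N,Q)\ge\Big(\theta-\frac{1-\theta}{2}\max(11-20\theta,0)-\epsilon\Big)QN\log N .
$$
In particular $V(N,Q)\ge(\frac12-2\epsilon)QN\log Q$ throughout this range.
\end{theorem}

At the bottom of the range Theorem \ref{half} gives $(\frac14-o(1))QN\log N$, where \eqref{HSbound} has order $QN\log\log N$.

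Both theorems depend on the theorem, from a September 2026 preprint of OpenAI \cite{OAI}, that no Dirichlet $L$-function vanishes in $\Re s>\frac78$. Any fixed zero-free half-plane $\Re s>1-\delta$ would serve: the value $\frac78$ affects only the saving $\epsilon/50$ and the range in the last sentence of Theorem \ref{sharp}. The exponent $\frac{11}{20}$ comes from a density theorem of Heath-Brown \cite{HB}. One would like to have \eqref{main} for all $Q\ge N^{1/2+\epsilon}$, and we have not proved this. Our argument gives it if Heath-Brown's estimate is replaced by the density hypothesis for the same family.

The proofs rest on three propositions. Write $\LL:=\log N$ and $e(x):=e^{2\pi ix}$. A star on a sum restricts it to primitive characters, and the character mod $1$ counts as primitive. Put
$$
S_\chi(\beta):=\sum_{n\le N}\Lambda(n)\chi(n)e(n\beta),\qquad I(\beta):=\int_0^Ne(x\beta)\,dx,
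$$
and
$$
\mathcal E(P):=\sum_{r\le P}\ \sumstar_{\chi\bmod r}\int_{|\beta|\le P/(rN)}|S_\chi(\beta)-\one_{r=1}I(\beta)|^2\,d\beta .
$$
The first proposition uses nothing about zeros.

\begin{proposition}\label{switch}
Let $\sqrt N\le Q_1<Q\le N$, with $Q_1$ and $Q$ integers, and put $P:=N/Q_1$. Then
\begin{align*}
V^\sharp(N,Q)&=Q\sum_{n\le N}\Lambda(n)^2-QN\Big(\log\frac NQ+c_0-1\Big)\\
&\qquad+O\Big(Q^{5/4}N^{3/4}+Q_1N\LL^5+Q\LL^2\big(\mathcal E(P)+\sqrt{N\mathcal E(P)}\big)\Big).
\end{align*}
\end{proposition}

We prove this by Hooley's device \cite{Hoo1} of passing to the complementary divisor. The characters of small conductor then appear twice, once for the original moduli and once for the new ones. Their leading contributions cancel, as in the asymptotic large sieve of Conrey, Iwaniec and Soundararajan \cite{CIS}. Each of these contributions might be far larger than $QN$. What survives is of size about $Q\,\mathcal E(P)$, and the large sieve already gives $\mathcal E(P)\ll N\LL^2$. Thus any power saving over the large sieve is enough, and the next proposition provides one for $P\le N^{9/20-\epsilon}$.

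\begin{proposition}\label{density}
Let $\eta>0$. If $R,T\ge1$ satisfy $R^2T^{6/5}\le N^{9/10-\eta}$, and $0\le X\le N$, then
$$
\sum_{r\le R}\ \sumstar_{\chi\bmod r}\int_{|\beta|\le T/N}\Big|\sum_{n\le X}\Lambda(n)\chi(n)e(n\beta)-\one_{r=1}\int_0^Xe(x\beta)\,dx\Big|^2d\beta\ll_\eta N^{1-\eta/11}.
$$
\end{proposition}

This is a zero-density argument of a standard kind. Pintz \cite{Pintz} used the same density theorem on major arcs of nearly this size in the Goldbach problem.

For $P$ between $N^{9/20}$ and $\sqrt N$ the density theorem gives no saving, and a different argument is needed. Put $S(\alpha):=\sum_{n\le N}\Lambda(n)e(n\alpha)$. Let $\MM(P)\subset\mathbb R/\mathbb Z$ be the union of the arcs $|\alpha-a/q|\le P/(qN)$ with $q\le P$ and $(a,q)=1$.

\begin{proposition}\label{arcs}
There is an absolute constant $C_0$ with the following property. Let $\epsilon>0$, let $N$ be large in terms of $\epsilon$, and suppose that $P=N^\nu$ satisfies $N^{2/5}\le P\le\sqrt N\LL^{-C_0}$. Then
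$$
\int_{\MM(P)}|S(\alpha)|^2\,d\alpha\le\Big(1+\frac12\max(20\nu-9,0)+\epsilon\Big)N\log P .
$$
\end{proposition}

Theorem \ref{half} follows from this and the minor arc inequality of \cite{HS}. In these terms \eqref{HSbound} corresponds to the constant $2$, while the constant above is at most $\frac32+\epsilon$. To prove Proposition \ref{arcs} we compare $\Lambda$ with a truncated divisor sum, as was done in \cite{FG} and \cite{HS}. The difference is that our divisor sum has length nearly $N/\sqrt P$, which is at least $N^{3/4}$, and we do not evaluate its exponential sum. We show only that it is almost orthogonal to the part of $S$ that comes from non-principal characters. The norm of that part is then at most the distance from $\Lambda$ to the divisor sum.

\section{Zeros and the large sieve}

\noindent Let $\mathcal N(\sigma,U,\chi)$ count the zeros $\rho$ of $L(s,\chi)$ with $\Re\rho\ge\sigma$ and $|\Im\rho|\le U$. We use two results about zeros. The first, from \cite{OAI}, is that for every Dirichlet character $\chi$
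\begin{equation}\label{ZF}
L(s,\chi)\ne0\qquad\text{when }\Re s>\tfrac78 .
\end{equation}
The second is \cite[Theorem 2]{HB}, in the form quoted in \cite[Section 4]{Pintz}. For $R\ge1$, $U\ge2$, $\frac12\le\sigma\le1$ and any $\eta>0$,
\begin{equation}\label{ZD}
\sum_{r\le R}\ \sumstar_{\chi\bmod r}\mathcal N(\sigma,U,\chi)\ll_\eta(R^2U^{6/5})^{\frac{20}9(1-\sigma)+\eta}.
\end{equation}

We also use the large sieve in three forms. For a finitely supported sequence $z_n$, and for $R,U\ge1$ and $\Delta>0$,
\begin{align}
\sum_{r\le R}\ \sumstar_{\chi\bmod r}\Big|\sum_{x<n\le x+y}z_n\chi(n)\Big|^2&\ll(y+R^2)\sum_{x<n\le x+y}|z_n|^2,\label{LS1}\\
\sum_{r\le R}\ \sumstar_{\chi\bmod r}\int_{-\Delta}^{\Delta}\Big|\sum_nz_n\chi(n)e(n\beta)\Big|^2d\beta&\ll(1+R^2\Delta)\sum_n|z_n|^2,\label{LS2}\\
\sum_{r\le R}\ \sumstar_{\chi\bmod r}\int_{-U}^{U}\Big|\sum_nz_n\chi(n)n^{-it}\Big|^2dt&\ll\sum_n(n+R^2U)|z_n|^2.\label{LS3}
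\end{align}
For \eqref{LS1} see \cite[Chapter 27]{Dav}. The other two follow from it by Gallagher's lemma \cite[Lemma 1 and Theorem 3]{Gal}.

\begin{lemma}\label{mobius}
Let $\chi$ be primitive mod $r>1$. For integers $w\ge1$, real $t$, $x\ge1$ and any $\eta>0$,
$$
\sum_{\substack{v\le x\\ (v,w)=1}}\mu(v)\frac{v}{\phi(v)}\chi(v)v^{-it}\ll_\eta x^{9/10}\big(rw(2+|t|)\big)^\eta .
$$
\end{lemma}

\begin{proof}
By \eqref{ZF} and Littlewood's argument with the Borel--Carath\'eodory and three circles theorems (see \cite[Section 14.2]{Tit}), we have $1/L(s,\chi)\ll_\eta(r(2+|\Im s|))^\eta$ for $\Re s\ge\frac89$. In that half-plane the generating series $\prod_{p\nmid w}(1-\frac p{p-1}\chi(p)p^{-s})$ equals $1/L(s,\chi)$ times an absolutely convergent product of size $O_\eta(w^\eta)$. Apply Perron's formula with height $x$, and move the contour to $\Re s=\frac89$.
\end{proof}

\section{Passing to the complementary divisor: Proof of Proposition \ref{switch}}

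\noindent For $q\le N$ the sum of $\Lambda(n)$ over $n\le N$ with $(n,q)>1$ is $O(\LL^2)$. So replacing $\chi$ by the primitive character inducing it changes $\psi(N,\chi)$ by $O(\LL^2)$. Also $\sum_{q\le N,\,r\mid q}1/\phi(q)\ll\LL/\phi(r)$. By \eqref{LS1} on dyadic ranges, the characters with conductor in $(R_1,R_2]$, where $R_1\ge1$, therefore contribute
\begin{equation}\label{middle}
\ll(N/R_1+R_2)N\LL^3
\end{equation}
to \eqref{var}. Hence the conductors in $(P,\sqrt N]$ contribute $O(Q_1N\LL^3)$, and $V^\sharp(N,Q_1)\ll Q_1N\LL^3$. Since $P\le Q_1$, orthogonality gives
\begin{equation}\label{start}
V^\sharp(N,Q)=\sum_{Q_1<q\le Q}\ \sum_{\substack{m,n\le N\\ m\equiv n\bmod q}}\Lambda(m)\Lambda(n)-\sum_{r\le P}w_r\sumstar_{\chi\bmod r}|\psi(N,\chi)|^2+O(Q_1N\LL^3),
\end{equation}
where $w_r:=\sum_{Q_1<q\le Q,\,r\mid q}1/\phi(q)$.

Fix a smooth function $\varsigma\ge0$, compactly supported in $(0,1)$ and with integral $1$. Put
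$$
W(u):=\int_0^1\varsigma(t)\,\one_{Q_1+t<|u|\le Q+t}\,dt,\qquad\omega:=\int_0^\infty W(u)\frac{du}u .
$$
Then $W$ is smooth and even, and $\|W'\|_1,\|W''\|_1\ll1$. On the positive integers $W$ is the indicator function of $(Q_1,Q]$.

In the terms of \eqref{start} with $m\ne n$ write $|m-n|=q\ell$, so that $\ell\le P$. These terms total
$$
\sum_{\ell\le P}\ \sum_{\substack{m,n\le N\\ m\equiv n\bmod\ell}}\Lambda(m)\Lambda(n)W\Big(\frac{m-n}\ell\Big).
$$
Detect the congruence by characters mod $\ell$ and pass to primitive characters, at a cost of $O(N\LL^2)$ for each $\ell$. The sum becomes
\begin{equation}\label{offdiag}
\sum_{r\le P}\ \sumstar_{\chi\bmod r}\ \sum_{m,n\le N}\Lambda(m)\Lambda(n)\chi(m)\overline\chi(n)K_r(m-n)+O(PN\LL^2),
\end{equation}
where $K_r(h):=\sum_{r\mid\ell}W(h/\ell)/\phi(\ell)$. The next lemma shows that $K_r$ is essentially the constant $w_r$ plus a function with small Fourier transform.

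\begin{lemma}\label{kernel}
For $r\le P$ and real $|h|\le N$ we have $K_r(h)=w_r'+\int_{\mathbb R}\kappa_r(\beta)e(h\beta)\,d\beta$, where
$$
w_r':=\frac\omega{\phi(r)}\sum_{\substack{d\le N\\ (d,r)=1}}\frac{\mu(d)^2}{d\phi(d)}=w_r+O\Big(\frac{\LL^2}{Q_1}\Big),\qquad
\kappa_r(\beta)\ll\LL^2\min\Big(Q,\frac1{|r\beta|},\frac1{|r\beta|^2}\Big).
$$
\end{lemma}

\begin{proof}
Put $F(x):=\sum_{j\ge1}W(x/j)/j-\omega$, a smooth even function. Poisson summation applied to $W(1/u)/u$, for $u>0$, shows that $F$ decays rapidly at infinity. So $\hat F(\xi):=\int F(x)e(-x\xi)\,dx$ is continuous. The series defining $F$ converges boundedly, and we may transform it term by term as a tempered distribution. For $\xi\ne0$ this gives
$$
\hat F(\xi)=\sum_{j\ge1}\hat W(j\xi)=\frac1{|\xi|}\sum_{k\ge1}W\Big(\frac k{|\xi|}\Big)-\int_0^\infty W(u)\,du ,
$$
by Poisson summation again. The first expression is $O(|\xi|^{-2})$. The second is trivially $O(Q)$, and it is $O(|\xi|^{-1})$ because $\|W'\|_1\ll1$.

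Now use the identity
$$
\frac1{\phi(rk)}=\frac1{k\phi(r)}\sum_{\substack{d\mid k\\ (d,r)=1}}\frac{\mu(d)^2}{\phi(d)} .
$$
It shows that
$$
K_r(h)=\frac1{\phi(r)}\sum_{\substack{d\le N\\ (d,r)=1}}\frac{\mu(d)^2}{d\phi(d)}\Big(\omega+F\Big(\frac h{rd}\Big)\Big).
$$
By Fourier inversion we may take
$$
\kappa_r(\beta)=\frac r{\phi(r)}\sum_{\substack{d\le N\\ (d,r)=1}}\frac{\mu(d)^2}{\phi(d)}\hat F(rd\beta),
$$
and the bound for $\kappa_r$ follows. The same identity expresses $w_r$ by the formula for $K_r(h)$, with the last bracket replaced by $\sum_{j\ge1}W(rdj)/j$. This sum is $\omega+O(rd/Q_1)$, since $W(u)/u$ has total variation $O(1/Q_1)$. The estimate for $w_r'-w_r$ follows.
\end{proof}

The second lemma is essentially Lemma 1 of Hooley \cite{Hoo1}.

\begin{lemma}\label{hooley}
Put $J(x):=\sum_{\ell\le x}(1-\ell/x)^2/\phi(\ell)$ and $c_1:=\sum_{d\ge1}\mu(d)^2/(d\phi(d))$. For a constant $c_2$ and all $x>0$,
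$$
J(x)=c_1\log x+c_2+\frac{\log x+c_0-1}x+O(x^{-5/4}).
$$
\end{lemma}

\begin{proof}
We have
$$
J(x)=\frac1{2\pi i}\int_{(1)}\zeta(s+1)\zeta(s+2)\Pi(s)\frac{2x^s\,ds}{s(s+1)(s+2)},
$$
where
$$
\Pi(s):=\prod_p\Big(1+\frac{p^{-s-2}-p^{-2s-3}}{p-1}\Big)
$$
converges absolutely for $\Re s>-\frac32$. Move the contour to $\Re s=-\frac54$, where the integral converges absolutely. The double pole at $s=0$ gives the first two terms. The double pole at $s=-1$ gives the third, because $\zeta(0)=-\frac12$, $\frac{\zeta'}{\zeta}(0)=\log2\pi$, $\Pi(-1)=1$ and $\Pi'(-1)=\sum_p\frac{\log p}{p(p-1)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{switch}]
Insert Lemma \ref{kernel} into \eqref{offdiag}. The terms with $w_r'$ cancel the terms with $w_r$ in \eqref{start}. By \eqref{LS1} the error in this cancellation is $O(N^2\LL^3/Q_1)$. Adding the terms $m=n$, we obtain
\begin{equation}\label{identity}
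V^\sharp(N,Q)=Q\sum_{n\le N}\Lambda(n)^2+\sum_{r\le P}\ \sumstar_{\chi\bmod r}\int_{\mathbb R}\kappa_r(\beta)|S_\chi(\beta)|^2\,d\beta+O(Q_1N\LL^3).
\end{equation}

We next replace $|S_\chi|^2$ by $\one_{r=1}|I|^2$. Consider first the region $r|\beta|>1/Q_1$. By \eqref{LS2}, the part with $r\asymp R$ and $|\beta|\asymp\Delta$ contributes
$$
\ll\min\big((R\Delta)^{-1},(R\Delta)^{-2}\big)(1+R^2\Delta)N\LL^3 .
$$
Summing over dyadic $R\ll P$ and $\Delta\gg1/(RQ_1)$ gives $O(Q_1N\LL^5)$. The integral of $|\kappa_1||I|^2$ over $|\beta|>1/Q_1$ is $O(Q_1N\LL^2)$, since $\int_{\mathbb R}|I|^2=N$. The remaining region is $|\beta|\le P/(rN)$. There we use $\kappa_r\ll Q\LL^2$, and by Cauchy--Schwarz the replacement costs $O(Q\LL^2(\mathcal E(P)+\sqrt{N\mathcal E(P)}))$.

It remains to evaluate
$$
\int_{\mathbb R}\kappa_1(\beta)|I(\beta)|^2\,d\beta=\int_0^N\!\!\int_0^N\big(K_1(x-y)-w_1'\big)\,dx\,dy .
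$$
The part of the square with $|x-y|>z$ has area $\max(N-z,0)^2$, and $w_1'=c_1\omega+O(\LL/N)$. So the integral equals
$$
N^2\int_0^1\varsigma(t)\Big(J\Big(\frac N{Q_1+t}\Big)-J\Big(\frac N{Q+t}\Big)-c_1\log\frac{Q+t}{Q_1+t}\Big)dt+O(N\LL).
$$
By Lemma \ref{hooley} this is $-QN(\log(N/Q)+c_0-1)+O(Q^{5/4}N^{3/4}+Q_1N\LL)$, as required.
\end{proof}

\section{A power saving over the large sieve: Proof of Proposition \ref{density}}

\noindent Put $Y:=N^{1-\eta/10}$ and $U:=TN^{\eta/5}$. If $X\le4Y$ let $w:=0$. Otherwise let $w$ be smooth, supported in $[Y,X]$ and equal to $1$ on $[2Y,X-Y]$, with $0\le w\le1$ and $w^{(j)}\ll_jY^{-j}$. Since $R^2T\le N$, \eqref{LS2} and Plancherel's theorem let us replace the sharp cut-off by $w$, in both the sum and the integral, at a cost of $O(Y\LL^2)$. This is acceptable.

Let $|\beta|\le T/N$ and $f(x):=w(x)e(x\beta)$. The explicit formula gives
$$
\sum_n\Lambda(n)\chi(n)f(n)-\one_{r=1}\int f(x)\,dx=-\sum_\rho\int f(x)x^{\rho-1}\,dx+O(\LL),
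$$
where $\rho$ runs over the non-trivial zeros of $L(s,\chi)$. We have $x^jf^{(j)}(x)\ll_j(TN^{\eta/10})^j$. So by repeated integration by parts, the zeros with $|\Im\rho|>U$ contribute $O(1)$. These errors contribute $O(\LL^2)$ to the quantity in the proposition.

For the other zeros, extend the integral over $\beta$ to $\mathbb R$ and apply Plancherel's theorem. Write $\sigma_\rho:=\max(\Re\rho,\frac12)$. There are $O(\LL)$ zeros in each unit interval of ordinates, so a given character contributes at most
$$
\int_Y^N\Big|\sum_{|\Im\rho|\le U}x^{\rho-1}\Big|^2dx\ll\LL\sum_{\rho,\rho'}\frac{N^{\sigma_\rho+\sigma_{\rho'}-1}}{1+|\Im\rho-\Im\rho'|}\ll\LL^3\sum_{|\Im\rho|\le U}N^{2\sigma_\rho-1}.
$$
Now sum over $\chi$, using the symmetry of the zeros about the critical line, \eqref{ZF} and \eqref{ZD}. Since $R^2U^{6/5}\le N^{9/10-\eta/2}$, the total is
$$
\ll N^{\eta/100}\max_{1/2\le\sigma\le7/8}N^{2\sigma-1+(2-10\eta/9)(1-\sigma)}=N^{1-5\eta/36+\eta/100}.
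$$
This proves the proposition. \qed

\section{The sharp range: Proof of Theorem \ref{sharp}}

\noindent We may assume that $\epsilon\le\frac9{20}$, that $N$ is large and that $Q$ is an integer.

\emph{Large conductors.} Take $Q_1:=\lceil N^{11/20+\epsilon/2}\rceil$ in Proposition \ref{switch}, so that $P\le N^{9/20-\epsilon/2}$. Split the sum defining $\mathcal E(P)$ into ranges $R/2<r\le R$, where $R\le2P$ is a power of two, and put $T:=2P/R$. Then $R^2T^{6/5}\le4P^2\le N^{9/10-\epsilon/2}$. So Proposition \ref{density} gives $\mathcal E(P)\ll N^{1-\epsilon/22}\LL$. By \eqref{ZF} we also have $\sum_{n\le N}\Lambda(n)^2=N\log N-N+O(N^{9/10})$. Therefore
$$
V^\sharp(N,Q)=QN\log Q-c_0QN+O\big(Q^{5/4}N^{3/4}+QN^{1-\epsilon/50}\big).
$$
Since $V(N,Q)\ge V^\sharp(N,Q)$, this proves \eqref{main}.

\emph{Small conductors.} For the last assertion it suffices to show that $V-V^\sharp\ll N^{7/4+\epsilon/2}$. The conductors in $(N^{1/4},\sqrt N]$ are covered by \eqref{middle}. Let $\chi$ be primitive of conductor $1<r\le N^{1/4}$. Its non-trivial zeros satisfy $\frac18\le\Re\rho\le\frac78$, so the truncated explicit formula and Cauchy--Schwarz give
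$$
|\psi(N,\chi)|^2\ll\LL^4+\LL^2\sum_{|\Im\rho|\le N}\frac{N^{2\Re\rho}}{2+|\Im\rho|}.
$$
Such a character has weight $O(\LL^2/r)$ in \eqref{var}. Consider $r\asymp R\ll N^{1/4}$ and $2+|\Im\rho|\asymp U$. The zeros with $\Re\rho\le\frac58$ contribute $O(RN^{5/4}\LL^5)$ trivially. For $\sigma\ge\frac58$ we have $\frac65\cdot\frac{20}9(1-\sigma)\le1$. So by \eqref{ZD} the other zeros contribute
$$
\ll\frac{N^{2+\epsilon/4}}R\max_{5/8\le\sigma\le7/8}\Big(\frac{R^{40/9}}{N^2}\Big)^{1-\sigma}\ll N^{7/4+\epsilon/4}.
$$
Summing over dyadic $R$ and $U$ completes the proof. \qed

\section{Estimates for a long divisor sum}

\noindent In this section and the next, $\epsilon>0$ is small and fixed, $C_0$ is a large absolute constant, and
$$
N^{2/5}\le P\le P_1:=\sqrt N\LL^{-C_0},\qquad M:=\frac{N^{1-2\epsilon}}{\sqrt P}.
$$
Fix a smooth function $\Phi$, compactly supported in $(0,1)$, with $0\le\Phi\le1$ and $\Phi=1$ on $[\epsilon^2,1-\epsilon^2]$. Define
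$$
\varrho(u):=\one_{u\le M}\,\mu(u)\log\frac Mu,\qquad\Lambda_M(n):=\sum_{u\mid n}\varrho(u),\qquad b_n:=\Lambda_M(n)\Phi\Big(\frac nN\Big).
$$
Let $c_d(n)$ be the Ramanujan sum. For $\chi$ primitive mod $r$, put
$$
B_\chi(\beta;D):=\sum_{\substack{d\le D\\ (d,r)=1}}\frac{\mu(d)}{\phi(d)}\sum_nb_n\chi(n)c_d(n)e(n\beta).
$$
Implied constants in this section may depend on $\epsilon$ and $\Phi$. Exponents of logarithms are absolute.

\begin{proposition}\label{long}
Let $R,T\ge1$ satisfy $RT\le4P$, and put $D:=4P_1/(RT)$. Then
$$
\sum_{1<r\le R}\ \sumstar_{\chi\bmod r}\int_{|\beta|\le T/N}|B_\chi(\beta;D)|^2\,d\beta\ll N\LL^{-10}.
$$
\end{proposition}

We need two standard mean value estimates.

\begin{lemma}\label{planch}
Let $Z(s)=\sum_nz_nn^{-s}$ be a Dirichlet polynomial, or a Dirichlet polynomial times a non-principal $L$-function. For $X,T\ge1$,
$$
\int_{|\beta|\le T/X}\Big|\sum_nz_n\Phi\Big(\frac nX\Big)e(n\beta)\Big|^2d\beta\ll\int_{\mathbb R}\frac{|Z(\frac12+it)|^2}{(1+|t|/T)^4}\,dt .
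$$
\end{lemma}

\begin{proof}
By Mellin inversion the sum over $n$ equals
$$
\frac1{2\pi}\int_{\mathbb R}Z(\tfrac12+it)\int_0^\infty\Phi\Big(\frac xX\Big)e(x\beta)x^{-1/2+it}\,dx\,dt .
$$
By two applications of Plancherel's theorem, the part with $|t|\le20T$ has square integral over $\beta\in\mathbb R$ at most $\int_{|t|\le20T}|Z(\frac12+it)|^2dt$. If $|t|>20T$, the phase $2\pi x\beta+t\log x$ has derivative at least $|t|/(2X)$ in size on the support. The inner integral is then $O(\sqrt X|t|^{-3})$, and Cauchy--Schwarz finishes the proof.
\end{proof}

\begin{lemma}\label{twisted}
Let $R,U,Y\ge1$ and $|z_n|\le d_2(n)$, where $d_2$ is the divisor function. Then
$$
\sum_{1<r\le R}\ \sumstar_{\chi\bmod r}\int_{-U}^U\Big|L(\tfrac12+it,\chi)\sum_{n\le Y}\frac{z_n\chi(n)}{n^{1/2+it}}\Big|^2dt\ll\big(R^2U+Y\sqrt{RU}\big)(\log3RUY)^{O(1)}.
$$
\end{lemma}

\begin{proof}
Let $s=\frac12+it$, and let $\gamma_\chi$ be the gamma factor of $L(s,\chi)$. The approximate functional equation \cite[Theorem 5.3]{IK} gives
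$$
|L(s,\chi)|\le2\Big|\sum_n\frac{\chi(n)}{n^s}\,\frac1{2\pi i}\int_{(\sigma)}\Big(\frac{\sqrt r}n\Big)^z\frac{\gamma_\chi(s+z)}{\gamma_\chi(s)}e^{z^2}\frac{dz}z\Big|,
$$
where each integral is independent of $\sigma>0$. For $\sigma\le2$ the ratio of gamma factors is $O(U^{\sigma/2}e^{\pi|z|/2})$, by Stirling's formula.

Put $Y_0:=\sqrt{RU}$. Split $n$ into the ranges $\mathcal R_0:=[1,Y_0]$ and $\mathcal R_j:=(2^{j-1}Y_0,2^jY_0]$ for $j\ge1$. Take $\sigma=1/\log3Y_0$ on $\mathcal R_0$, and $\sigma=2$ on the other ranges. This gives
$$
L(s,\chi)\ll(\log3Y_0)\sum_{j\ge0}4^{-j}\int_{\mathbb R}\Big|\sum_{n\in\mathcal R_j}\frac{\xi_n\chi(n)}{n^{s+iy}}\Big|e^{-y^2/2}\,dy,
$$
with bounded coefficients $\xi_n$ that do not depend on $\chi$ or $t$. Multiply by the polynomial of length $Y$, and apply Minkowski's inequality and \eqref{LS3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{long}]
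\emph{Separating the variables.} Use $c_d(n)=\sum_{v\mid(d,n)}v\mu(d/v)$ and write $d=vf$. The condition $(v,r)=1$ is automatic when $v\mid n$ and $\chi(n)\ne0$. Hence
$$
B_\chi(\beta;D)=\sum_{\substack{f\le D\\ (f,r)=1}}\frac{\mu(f)^2}{\phi(f)}\sum_nb_n\chi(n)e(n\beta)\sum_{v\mid n}\lambda_f(v),
$$
where $\lambda_f(v):=\mu(v)v/\phi(v)$ if $v\le D/f$ and $(v,f)=1$, and $\lambda_f(v):=0$ otherwise. Extracting $g=(u,v)$ and removing the coprimality condition by M\"obius inversion gives
$$
\sum_{u\mid n}\sum_{v\mid n}\varrho(u)\lambda_f(v)=\sum_{g,k}\mu(k)\sum_{gk^2uvm=n}\varrho(gku)\lambda_f(gkv).
$$
Split $v$ into ranges $E/2<v\le E$, with $E$ a power of two. Only $gkE\le2D$ can occur. Fix $f,g,k,E$, put $X:=N/(gk^2)$, and define
$$
\Sigma_\chi(\beta):=\sum_{E/2<v\le E}\ \sum_{u,m}\varrho(gku)\lambda_f(gkv)\chi(uvm)\Phi\Big(\frac{uvm}X\Big)e(uvm\beta).
$$
Then $|B_\chi(\beta;D)|\le\sum_{f\le D}\phi(f)^{-1}\sum_{g,k,E}|\Sigma_\chi(gk^2\beta)|$. We claim that
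\begin{equation}\label{claim}
\sum_{1<r\le R}\ \sumstar_{\chi\bmod r}\int_{|\beta|\le T/X}|\Sigma_\chi(\beta)|^2\,d\beta\ll kX\LL^{-16}.
\end{equation}
Granting this, $\Sigma_\chi(gk^2\beta)$ has norm $O(\sqrt N\LL^{-8}g^{-1}k^{-3/2})$ for the mean square in the proposition. The sums over $f,g,k,E$ cost a factor $O(\LL^3)$, and the proposition follows by Minkowski's inequality.

To prove \eqref{claim}, note first that
\begin{equation}\label{room}
\frac{ER^2T}X\le\frac{(gkE)^2R^2T}N\le\frac{4(DRT)^2}N=64\LL^{-2C_0}.
\end{equation}
By Lemma \ref{planch} it is enough to show, for all $U\ge T$, that
\begin{equation}\label{goal}
\mathcal I(U):=\sum_{1<r\le R}\ \sumstar_{\chi\bmod r}\int_{-U}^U|Z_\chi(\tfrac12+it)|^2\,dt\ll\Big(\frac UT\Big)^2kX\LL^{-16}.
\end{equation}
Here $Z_\chi$ may be any series of the kind allowed in that lemma whose coefficients agree with those of $\Sigma_\chi$ for $uvm\le X$.

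\emph{The case $E>N^\epsilon$.} Take
$$
Z_\chi(s):=\sum_{E/2<v\le E}\frac{\lambda_f(gkv)\chi(v)}{v^s}\ \sum_{n\le2X/E}\frac{\chi(n)}{n^s}\sum_{u\mid n}\varrho(gku).
$$
We have $\lambda_f(gkv)=\lambda_f(gk)\mu(v)v/\phi(v)$ if $(v,fgk)=1$ and $v\le D/(fgk)$, and it is zero otherwise. So by Lemma \ref{mobius} and partial summation, the square of the first factor is
$$
\ll E^{4/5}(NU)^{\epsilon/50}\ll EN^{-\epsilon/10}\,U/T .
$$
The second factor has coefficients $O(\LL d_2(n))$, and we apply \eqref{LS3} to it. This gives
$$
\mathcal I(U)\ll N^{-\epsilon/10}\frac UT(X+ER^2U)\LL^6,
$$
and \eqref{goal} follows from \eqref{room}.

\emph{The case $E\le N^\epsilon$.} Now leave $m$ unrestricted. Then $Z_\chi(s)$ is $L(s,\chi)$ times a Dirichlet polynomial of length $Y=EM/(gk)$, with coefficients $O(\LL^2d_2(n))$. By Lemma \ref{twisted} there is an absolute constant $C_1$ such that
$$
\mathcal I(U)\ll\Big(\frac UT\Big)^2\big(R^2T+Y\sqrt{RT}\big)\LL^{C_1}.
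$$
Our choice of $M$ gives $Y\sqrt{RT}\le2N^{1-\epsilon}/(gk)=2kXN^{-\epsilon}$. Also $R^2T\ll X\LL^{-2C_0}$ by \eqref{room}. So \eqref{goal} holds provided $2C_0\ge C_1+16$.
\end{proof}

\section{The remaining range: Proofs of Proposition \ref{arcs} and Theorem \ref{half}}

\noindent We keep the notation of the previous section. Norms and inner products are those of $L^2(\mathbb R/\mathbb Z)$. In error terms that display a factor $\epsilon$, the implied constant is absolute.

\begin{proof}[Proof of Proposition \ref{arcs}]
\emph{Preparation.} Put $a_n:=\Phi(n/N)\log n$ if $n$ is prime, and $a_n:=0$ otherwise. Write
$$
A(\alpha):=\sum_na_ne(n\alpha),\qquad A_\chi(\beta):=\sum_na_n\chi(n)e(n\beta),\qquad B(\alpha):=\sum_nb_ne(n\alpha).
$$
The prime number theorem gives $\|S-A\|\ll\epsilon\sqrt{N\LL}$. So replacing $S$ by $A$ changes the integral in the proposition by $O(\epsilon N\LL)$.

Graham \cite{Gra} proved that $\sum_{n\le N}\Lambda_M(n)^2=N\log M+O(N)$ for all $1\le M\le N$. Also $\Lambda_M(p)=\log\min(p,M)$. Bounding $\Phi$ by $1$ and expanding the square, we find that
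\begin{equation}\label{dist}
\|A-B\|^2\le N\log\frac NM+O(N)=\frac12N\log P+O(\epsilon N\LL).
\end{equation}

For $1\le x\le N$ and $r\le N$, put
$$
H_r(x):=\frac r{\phi(r)}\sum_{\substack{d\le x\\ (d,r)=1}}\frac{\mu(d)^2}{\phi(d)} .
$$
It is classical that $\log x\le H_1(x)\le\log x+O(1)$. Splitting a squarefree number into a divisor of $r$ and a part coprime to $r$ gives $H_1(x)\le H_r(x)$. For any fixed $\eta>0$ it also gives
$$
H_1(xN^\eta)\ge H_r(x)\frac{\phi(r)}r\sum_{\substack{k\mid r\\ k\le N^\eta}}\frac{\mu(k)^2}{\phi(k)}=H_r(x)\big(1+O_\eta(N^{-\eta/2})\big).
$$
Hence, uniformly in $x$ and $r$,
\begin{equation}\label{Hr}
\log x\le H_r(x)\le\log x+o(\LL).
\end{equation}

\emph{Expanding in characters.} Write $\langle\beta\rangle:=\max(1,N|\beta|)$. Then $\MM(P)$ consists of the points $a/q+\beta$ with $(a,q)=1$ and $q\langle\beta\rangle\le P$. The arcs making up $\MM(4P_1)$ are disjoint. On these arcs $q$ is coprime to the support of $a_n$, so
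\begin{equation}\label{expand}
A\Big(\frac aq+\beta\Big)=\sum_{\substack{rd=q\\ (r,d)=1}}\ \sumstar_{\chi\bmod r}\frac{\mu(d)\overline\chi(d)\tau(\overline\chi)}{\phi(q)}\chi(a)A_\chi(\beta),
\end{equation}
where $\tau$ is the Gauss sum. The terms are orthogonal as functions of $a$, and therefore
\begin{equation}\label{mass}
\int_{\MM(P)}|A(\alpha)|^2\,d\alpha=\sum_{r\le P}\ \sumstar_{\chi\bmod r}\int_{r\langle\beta\rangle\le P}H_r\Big(\frac P{r\langle\beta\rangle}\Big)|A_\chi(\beta)|^2\,d\beta .
\end{equation}

Proposition \ref{density} remains true for $A_\chi(\beta)-\one_{r=1}\int\Phi(x/N)e(x\beta)\,dx$. This follows from partial summation and Minkowski's inequality, with \eqref{LS2} to discard prime powers. Taking $R=1$ and $T=P$, we see that the term $r=1$ of \eqref{mass} is at most $(1+o(1))N\log P$. Put $P_0:=N^{9/20-\epsilon}$. Applied on dyadic ranges, the same proposition shows that the part with $r>1$ and $r\langle\beta\rangle\le P_0$ is $O(N)$. It remains to bound the part with $r>1$ and $P_0<r\langle\beta\rangle\le P$, which we call $\mathcal D$.

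\emph{Comparing with the divisor sum.} Given $r>1$ and $\beta$ with $r\langle\beta\rangle\le P$, let $R$ and $T$ be the least powers of two with $R\ge r$ and $T\ge\langle\beta\rangle$. Put $D(r,\beta):=4P_1/(RT)$. Then $RT\le4P$, and
$$
P_1\le r\langle\beta\rangle D(r,\beta)\le4P_1 .
$$
Define $G$ on $\MM(4P_1)$ by keeping only the terms of \eqref{expand} with $r>1$, $r\langle\beta\rangle\le P$ and $d\le D(r,\beta)$. Put $G:=0$ elsewhere. Letting $d$ run beyond $P/(r\langle\beta\rangle)$ increases the weight of each character, as in the large sieve of Bombieri and Davenport \cite{BD}. By orthogonality,
\begin{equation}\label{Gnorm}
\langle A,G\rangle=\|G\|^2=\sum_{1<r\le P}\ \sumstar_{\chi\bmod r}\int_{r\langle\beta\rangle\le P}H_r(D(r,\beta))\,|A_\chi(\beta)|^2\,d\beta .
\end{equation}

For $\chi$ primitive mod $r$, $(d,r)=1$ and every integer $n$, the Chinese remainder theorem gives
$$
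\sum_{\substack{a\bmod rd\\ (a,rd)=1}}\overline\chi(a)e\Big(\frac{an}{rd}\Big)=\overline\chi(d)\tau(\overline\chi)\chi(n)c_d(n).
$$
It follows that
$$
\langle B,G\rangle=\sum_{1<r\le P}\frac r{\phi(r)}\sumstar_{\chi\bmod r}\int_{r\langle\beta\rangle\le P}B_\chi(\beta;D(r,\beta))\,\overline{A_\chi(\beta)}\,d\beta .
$$
There are $O(\LL^2)$ pairs $(R,T)$. For each we use Cauchy--Schwarz, with Proposition \ref{long} for $B_\chi$ and \eqref{LS2} for $A_\chi$. This gives
$$
\langle B,G\rangle\ll\LL^3(N\LL^{-10})^{1/2}(N\LL)^{1/2}\ll N .
$$
Therefore
$$
\|G\|^2=\langle A-B,G\rangle+O(N)\le\tfrac12\|A-B\|^2+\tfrac12\|G\|^2+O(N),
$$
and by \eqref{dist}
\begin{equation}\label{Gbound}
\|G\|^2\le\frac12N\log P+O(\epsilon N\LL).
\end{equation}

\emph{Conclusion.} Put $\varpi:=\max(20\nu-9,0)$. We claim that whenever $y:=r\langle\beta\rangle$ lies in $(P_0,P]$,
$$
\frac{H_r(P/y)}{H_r(D(r,\beta))}\le\varpi+O(\epsilon).
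$$
The ratio is always at most $1$, which proves the claim if $\nu\ge\frac12-\epsilon$. Otherwise $\log(P_1/y)\gg\epsilon\LL$, and by \eqref{Hr} the ratio is at most
$$
\frac{\log(P/y)}{\log(P_1/y)}+o(1)\le\frac{\log(P/P_0)}{\log(P_1/P_0)}+o(1)=20\nu-9+O(\epsilon).
$$
Comparing \eqref{mass} with \eqref{Gnorm} and using \eqref{Gbound}, we conclude that
$$
\mathcal D\le(\varpi+O(\epsilon))\|G\|^2\le\frac\varpi2N\log P+O(\epsilon N\LL).
$$
Since $\log P\asymp\LL$, the proposition follows on rescaling $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
For $Q\ge N^{3/5}$ the result is contained in Theorem \ref{sharp}. So suppose that $\sqrt N\LL^C\le Q\le N^{3/5}$, where $C:=\max(100,C_0+12)$.

We use the minor arc inequality of Harper and Soundararajan \cite[Proposition 1 and Section 6]{HS}. It states that for $\sqrt N\LL^{100}\le Q\le N$,
$$
V(N,Q)\ge Q\int_{\mathfrak m}|S(\alpha)|^2\,d\alpha+O(QN),
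$$
where $\mathfrak m$ is the complement of the arcs $|\alpha-a/q|\le\LL^2/(qQ)$ with $(a,q)=1$ and $q\le N\LL^{12}/Q$. Take $P:=N\LL^{12}/Q$. Those arcs lie in $\MM(P)$, so by Parseval's identity
$$
V(N,Q)\ge Q\Big(N\LL-\int_{\MM(P)}|S(\alpha)|^2\,d\alpha\Big)+O(QN).
$$
Proposition \ref{arcs} applies with $\nu=1-\theta+o(1)$. Since $20(1-\theta)-9=11-20\theta$, it bounds the integral by
$$
\Big(1-\theta+\frac{1-\theta}2\max(11-20\theta,0)+o(1)\Big)N\LL ,
$$
and the theorem follows.
\end{proof}

\end{document}
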